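\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\FO}{{\rm FO}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Structural Limits and Borel Models of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no Borel criterion, and not even an analytic one, determines which first-order convergent sequences of finite graphs have a modeling limit. The same holds if the limit is only asked to be a Borel graph with the right statistics in one free variable. The obstruction comes from arithmetic: we show that no Borel model of Peano arithmetic has a full standard system, which solves an old problem recorded by Kanovei.
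\end{abstract}

\section{Introduction}

For a first-order formula $\phi$ and a finite graph $G$, let $\langle\phi,G\rangle$ be the probability that $\phi$ holds when its free variables are independent uniform vertices. Following Ne\v set\v ril and Ossona de Mendez \cite{NO12}, a sequence $(G_n)$ is {\em $\FO$-convergent} if $\langle\phi,G_n\rangle$ converges for every $\phi$. They showed that the limit is a measure on a Stone space, and asked whether it can be represented by an actual graph on a standard probability space. Three degrees of regularity may be required of such a graph:
\begin{itemize}
\item in a {\em Borel graph}, the object proposed in \cite{NO12}, the edge set is Borel;
\item in a {\em modeling} \cite{NO20}, every definable set is Borel;
\item in what we call a {\em Lebesgue modeling}, every set definable without parameters is measurable for the completed product measure.
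\end{itemize}

Deciding which sequences have a modeling limit has been the central problem of the theory. Such limits exist for bounded degree \cite{NO12}, bounded tree-depth \cite{NO20}, trees \cite{NO16}, bounded path-width \cite{Gaj}, bounded tree-width \cite{GKM}, and all monadically stable classes \cite{BNO}. They do not exist for dense random graphs, because a measurable relation gives a graphon with values $0$ and $1$ only \cite{NO20}.

Randomness of this kind is invisible to the fragment $\FO_1$ of formulas with at most one free variable. It was stated in \cite[Theorem 3.2]{NO19} that modeling $\FO_1$-limits always exist. The corrigendum \cite{Corr} reports a flaw in the proof and leaves the statement open.

We show that the general existence problem is as hard as well-foundedness. With every tree $A$ of finite sequences we associate, in a Borel way, an $\FO$-convergent sequence of graphs. {\em If $A$ has no infinite branch, the sequence has a modeling limit. Otherwise no Borel graph represents even its $\FO_1$-limit} (Theorem~\ref{thm:main}). Hence the sequences with a modeling limit do not form an analytic set. No Borel condition on the limit densities characterizes them. Nor does the existence of a subsequence, a marking, an expansion or a graphon that satisfies a Borel condition.

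The negative half rests on a result of independent interest. By a theorem of H.~Friedman, every countable theory with an infinite model has an uncountable Borel model (see \cite{St}). In 2002 Kanovei \cite{Ka} recorded the following problem, which was already old: is there a Borel nonstandard model of Peano arithmetic in which every subset of $\N$ is coded? The non-measurability of ultrafilters does not settle this, since a set has many codes and they need not agree at any given nonstandard position. {\em We prove that there is no such model} (Corollary~\ref{cor:PA}).

We proceed as follows. In Section~\ref{sec:lift} we turn a measurable choice of codes into an additive one, using the majority vote of Blum, Luby and Rubinfeld \cite{BLR}. Section~\ref{sec:PA} applies this to arithmetic. In Section~\ref{sec:trees} we construct structures in which a tree decides whether this obstruction occurs, and in Section~\ref{sec:graphs} we pass to graphs. Section~\ref{sec:leb} shows that the $\FO_1$ statement becomes true for Lebesgue modelings (Theorem~\ref{thm:leb}). We end with open problems.

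\section{Borel Structures, Rings, and Liftings}
\label{sec:lift}

A {\em Borel structure} is a structure on a standard Borel space whose basic relations and operations are Borel. It is {\em totally Borel} if all its definable sets are Borel. Thus a modeling is a totally Borel structure with a Borel probability measure $\nu$. For a formula $\phi$ with $k$ free variables, $\langle\phi,L\rangle$ denotes the $\nu^{\otimes k}$-measure of the set that $\phi$ defines in $L$. For a sentence it is the truth value.

\begin{definition}
Let $(G_n)$ be $\FO$-convergent and let $X$ be a set of formulas. A modeling or Lebesgue modeling $L$ is an {\em $X$-limit} of $(G_n)$ if $\langle\phi,L\rangle=\lim_n\langle\phi,G_n\rangle$ for all $\phi\in X$.

A {\em Borel $\FO_1$-limit} is a Borel structure $L$ with a Borel probability measure, such that this equality holds for all sentences and for all formulas in one free variable that define a Borel subset of $L$.
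\end{definition}

The last notion is deliberately weak. It includes modeling $\FO_1$-limits and the Borel limits of \cite{NO12}, and it requires no determinacy hypothesis.

We use the following classical facts; see \cite[Sections 9, 14, 17, 18 and 21]{Ke}. All spaces are standard Borel.
\begin{enumerate}
\item[(D1)] An analytic set with analytic complement is Borel. A function with analytic graph is Borel.
\item[(D2)] If $f:X\to Y$ is a Borel surjection and $Y$ carries a Borel probability measure, there is a Borel map $\lambda:Y\to X$ with $f(\lambda(y))=y$ almost everywhere.
\item[(D3)] The measure of the section at $z$ of a Borel subset of a product is a Borel function of $z$.
\item[(D4)] An analytic subgroup of a compact metrizable group is open if it has positive Haar measure or is not meager. A Borel homomorphism between Polish groups is continuous.
\end{enumerate}

Let $\Z_2$ be the ring of $2$-adic integers, with its Haar probability measure.

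\begin{lemma}[Lifting Lemma]
\label{lem:lift}
Let $I$ be a commutative Borel ring in which divisibility is a Borel total preorder. Let $f:I\to\Z_2$ be a surjective Borel ring homomorphism.

Then there are $d\in\ker f$ and an additive map $h:\Z_2\to I/dI$ with $h(1)=1$, such that $\chi\circ h$ is Borel for every Borel function $\chi:I\to\R/\Z$ that is constant on the cosets of $dI$.
\end{lemma}

\begin{proof}
Take $\lambda:\Z_2\to I$ as in (D2). Of the two elements
$$
\lambda(x+y)-\lambda(x)-\lambda(y)\qquad\text{and}\qquad\lambda(x+1)-\lambda(x)-1,
$$
let $\delta(x,y)$ be the first that divides the other. The map $\delta$ is Borel. We view it as a random variable on $\Z_2^2$, and it lies in $\ker f$ almost surely.

For $d\in I$ put $F(d)=\Pr[d\mid\delta]$. Among $n+1$ independent copies of $\delta$, at least one divides all the others. By symmetry,
$$
\mathbb E\bigl[F(\delta)^n\bigr]\geq\frac1{n+1}\qquad\text{for every }n.
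$$
Hence $F(\delta)>0.99$ with positive probability, and we can fix $d\in\ker f$ with $F(d)>0.99$. All congruences below are modulo $dI$.

Fix any $z\in\Z_2$. If $(x,y)$ is uniform in $\Z_2^2$, so are $(x+z,y)$ and $(x,y+z)$. So with probability greater than $0.98$,
$$
\lambda(x+z)+\lambda(y)\equiv\lambda(x+y+z)\equiv\lambda(x)+\lambda(y+z),
$$
and then $\lambda(x+z)-\lambda(x)\equiv\lambda(y+z)-\lambda(y)$. By Fubini's theorem there is a coset $h(z)$, necessarily unique, such that
$$
\Pr_x\bigl[\lambda(x+z)-\lambda(x)\in h(z)\bigr]>0.98.
$$
The choice of $d$ gives $h(1)=1$. Given $z$ and $z'$, some $x$ satisfies all three of
\begin{gather*}
\lambda(x+z)-\lambda(x)\in h(z),\qquad\lambda(x+z+z')-\lambda(x+z)\in h(z'),\\
\lambda(x+z+z')-\lambda(x)\in h(z+z').
\end{gather*}
Thus $h$ is additive. Finally, for a Borel set $U\subseteq\R/\Z$ we have $\chi(h(z))\in U$ if and only if $\Pr_x[\chi(\lambda(x+z)-\lambda(x))\in U]>1/2$. This is a Borel condition on $z$ by (D3).
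\end{proof}

\section{Borel Models of Arithmetic}
\label{sec:PA}

The next definition covers both models of Peano arithmetic ($\PA$) and limits of finite rings.

\begin{definition}
Let $N$ be a nonstandard element of a model $\mathcal N$ of $\PA$. Equip the interval $[0,2^N)$ with its order and with addition and multiplication modulo $2^N$. A {\em dyadic segment} is a structure isomorphic to an elementary substructure of such an interval.
\end{definition}

For a dyadic segment $I$, the binary digits in standard positions define a ring homomorphism $\res:I\to\Z_2$. For standard $a$ and $n$, we have $\res(x)\equiv a\pmod{2^n}$ exactly when $2^n$ divides $x-a$ in $I$.

\begin{theorem}
\label{thm:dyadic}
If a dyadic segment $I$ is a Borel structure, then $\res(I)$ is null and meager in $\Z_2$.
\end{theorem}

\begin{proof}
Every nonzero element of $I$ is a unit times a power of two. Hence divisibility is a total preorder, and
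$$
a\nmid b\quad\iff\quad b\neq0\ \text{ and }\ 2b\mid a.
$$
So divisibility and its complement are both analytic. By (D1), divisibility is Borel, and therefore so is $\res$. The image of $\res$ is an analytic subgroup containing the dense subgroup $\Z$. By (D4), it suffices to prove that $\res$ is not surjective.

Suppose that it is, and take $d$ and $h$ from Lemma~\ref{lem:lift}. The conclusion of the lemma persists when $d$ is replaced by a divisor that lies in the kernel. We may thus assume that $d=2^\ell$ with $\ell<N$ nonstandard. (If $d=0$, take $\ell=N-1$.)

Let $r(x)$ be the unique $r<d$ such that $d\mid x-r$. The map $r:I\to I$ is Borel by (D1). Define
$$
\chi(x)={\rm st}\bigl(r(x)/d\bigr)\bmod 1,
$$
where ${\rm st}$ is the standard part of the fraction, computed in $\mathcal N$. The value $\chi(x)$ is obtained by comparing $r(x)$ with the countably many elements $j2^{\ell-n}$, where $n$ is standard and $0\le j<2^n$. These are definable from $d$, so they belong to $I$. Hence $\chi$ is Borel. It is constant on the cosets of $dI$, and it is additive because $r(x)+r(y)-r(x+y)\in\{0,d\}$.

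It follows that $\chi\circ h:\Z_2\to\R/\Z$ is a Borel homomorphism, so it is continuous. Its value at $1$ is ${\rm st}(1/d)=0$. As $\Z$ is dense in $\Z_2$, we get $\chi\circ h=0$.

Now $3$ is a unit in both $\Z_2$ and $I$. Let $t$ be its inverse in $I$. From $3h(1/3)=1$ we get $h(1/3)=t+dI$. In $\mathcal N$, the number $3r(t)$ is less than $3d$ and congruent to $1$ modulo $d$, so it equals $d+1$ or $2d+1$. Therefore $\chi(h(1/3))\in\{1/3,2/3\}$, a contradiction.
\end{proof}

The {\em standard system} of a nonstandard model of $\PA$ consists of the sets $\{n\in\N:\text{the $n$th binary digit of $a$ is }1\}$, where $a$ ranges over the model. We can now answer the question in \cite{Ka}.

\begin{corollary}
\label{cor:PA}
The standard system of a nonstandard Borel model of $\PA$ is null and meager in $2^\N$. In particular, no Borel model of $\PA$ codes every subset of $\N$, and none is $\aleph_0$-saturated.
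\end{corollary}

\begin{proof}
The order and its complement are existentially definable from addition, so the order is Borel by (D1). Take $N$ nonstandard. The interval $I=[0,2^N)$ is Borel, and the operations modulo $2^N$ have analytic graphs. Thus $I$ is a Borel dyadic segment. Binary expansion is a measure preserving homeomorphism from $\Z_2$ to $2^\N$, and it maps $\res(I)$ onto the standard system.
\end{proof}

Suppose that $I$ satisfies the limit theory of an elementarily convergent sequence $(\Z/2^{N_i}\Z,+,\times,<)$ with $N_i\to\infty$, where $<$ orders the least non-negative residues. Then $I$ is elementarily equivalent to an interval $[0,2^N)$ of an ultrapower of $\N$. It embeds elementarily in the same interval of a sufficiently saturated elementary extension. So $I$ is a dyadic segment.

\begin{example}
No $\FO$-convergent subsequence of $(\Z/2^N\Z,+,\times,<)_{N\ge1}$ has a Borel $\FO_1$-limit. Indeed, the residues modulo $2^n$ are equidistributed. In such a limit $I$, the map $\res$ would send the measure to Haar measure, and $\res(I)$ could not be null.
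\end{example}

\section{Limits via Trees}
\label{sec:trees}

We now place the measure on a vector space, and let only a thin subset $S$ of this space communicate with arithmetic. A subgroup of full measure is the whole group, so a limit must contain a point above every element of the closure of $S$, although this closure is null. A tree will control its size.

\begin{definition}
A {\em sparse tree} is a set $A$ of finite sequences of non-negative integers that is closed under prefixes, contains all sequences of length at most one, and satisfies $\sigma_{i+1}>2\sigma_i$ for consecutive terms of each $\sigma\in A$. It is {\em well-founded} if it has no infinite branch.
\end{definition}

Sparse trees form a compact metrizable space. Any tree on $\N$ becomes sparse under the recoding $\sigma_0=\tau_0$, $\sigma_{i+1}=2\sigma_i+1+\tau_{i+1}$, once the sequences of length at most one are added. This operation is continuous and does not affect well-foundedness. So the well-founded sparse trees form a complete coanalytic set \cite[27.1]{Ke}, which is not analytic.

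Let $K=\F_2^\N$, with Haar measure $\mu$ and unit vectors $e_0,e_1,\dots$. For a sparse tree $A$, let $S_A$ be the set of vectors
$$
s=\sum_{i<k}e_{2\sigma_i+y_i},\qquad(\sigma_0,\dots,\sigma_{k-1})\in A,\quad y_0,\dots,y_{k-1}\in\{0,1\}.
$$
The vector $s$ determines $\sigma$ and $y$, and we put $\rho(s)=\sum_{i<k}y_i2^i$.

The set $S_A$ contains $0$ and all unit vectors, and is closed under truncation. Its closure $\overline{S_A}$ in $K$ consists of $S_A$ and of the analogous infinite sums along infinite branches of $A$. This has two consequences.
\begin{itemize}
\item The span of $\overline{S_A}$ is always null, since its elements have supports of density zero.
\item If $A$ is well-founded, this span is the countable space of finitely supported vectors.
\end{itemize}

\begin{definition}
The finite structure $M_N^A$ has two sorts: the group $V=\F_2^N$, viewed as a subgroup of $K$, and $I=(\Z/2^N\Z,+,\times,<)$. In addition it has
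\begin{itemize}
\item the subset $S=S_A\cap V$ and the map $\rho:S\to I$;
\item the map $n\mapsto e_n$ from $\{0,\dots,N-1\}\subseteq I$ to $S$;
\item the map $v:V\to I$ giving the index of the first nonzero coordinate, with $v(0)=N$.
\end{itemize}
Sorts are treated as unary predicates and maps as relations, so the signature is finite and relational.
\end{definition}

Enumerate the sentences, and view complete theories as points of $2^\N$. Let $T_A$ be the lexicographically least cluster point of the theories of the $M_N^A$. Put $N_0=1$, and let $N_i$ be the least $N>N_{i-1}$ such that $M_N^A$ agrees with $T_A$ on the first $i$ sentences. Both $T_A$ and $(N_i)$ are Borel functions of $A$.

For a word $w\in\F_2^n$, the formula $v(x+\sum_{i<n}w_ie_i)\ge n$ says that $x$ begins with $w$. In every model of $T_A$, these formulas define a linear map $\pi:V\to K$. Write $kS$ for the set of sums of $k$ elements of $S$. Models of $T_A$ inherit the following properties from the finite structures.
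\begin{enumerate}
\item[(T1)] We have $v(x+y)\geq\min(v(x),v(y))$, with equality if $v(x)\neq v(y)$. If $x\neq0$, then $v(x)<v(0)$ and some $s\in S$ satisfies $v(x+s)>v(x)$.
\item[(T2)] For all $x\in V$ and $k\geq1$, the function $w\mapsto v(x+w)$ has a maximum on $kS$.
\item[(T3)] We have $\pi(S)\subseteq\overline{S_A}$. If $\pi(x)\neq0$, then $v(x)$ is the index of the first nonzero coordinate of $\pi(x)$.
\end{enumerate}

\begin{proposition}
\label{prop:ill}
If $A$ has an infinite branch, then $T_A$ has no Borel model in which $\pi(V)$ has full measure.
\end{proposition}

\begin{proof}
Consider such a model. The subgroup $\pi(V)$ meets each of its translates, so $\pi(V)=K$. Let $(\sigma_i)_{i\in\N}$ be a branch of $A$, and let $y=\sum_iy_i2^i\in\Z_2$ be arbitrary. Choose $x\in V$ with
$$
\pi(x)=\sum_{i\in\N}e_{2\sigma_i+y_i}.
$$
By (T2), some $s\in S$ maximizes $v(x+s)$. Every finite partial sum of this series lies in $S$. Hence $v(x+s)$ exceeds all standard integers, and $\pi(s)=\pi(x)$.

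For each $k$, the theory $T_A$ says that an element of $S$ with the same first $2\sigma_k$ coordinates as $\pi(x)$ has $\rho$-value congruent to $\sum_{i<k}y_i2^i$ modulo $2^k$. So $\res(\rho(s))=y$. Thus $\res$ is surjective on the sort $I$, which is a Borel dyadic segment. This contradicts Theorem~\ref{thm:dyadic}.
\end{proof}

For the converse we must control all definable sets, although $I$ carries full arithmetic. Let $\M$ be a non-principal ultraproduct of the structures $M^A_{N_i}$. It is an $\aleph_1$-saturated model of $T_A$ of cardinality $2^{\aleph_0}$, and $\pi:V(\M)\to K$ is surjective. Let $W$ be the span of $S(\M)$. The next proof follows the classical argument with pseudo-convergent sequences \cite{Kap}.

\begin{lemma}
\label{lem:iso}
Let $U$ and $U'$ be subspaces of $V(\M)$ containing $W$, with $U/W$ and $U'/W$ countable. Let $g:U\to U'$ be a linear bijection that fixes $W$ pointwise and preserves $v$. Then $g$, extended by the identity on $I(\M)$, is an elementary map.
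\end{lemma}

\begin{proof}
Apart from the sorts, the addition of $V$ and the map $v$, all relations live on $S\cup I$, which is fixed pointwise. So the maps in the statement are partial isomorphisms. We show that they form a back-and-forth system. By symmetry, it suffices to extend $g$ to a given $x\in V(\M)\setminus U$.

The space $U$ is a countable union of sets $a+kS$. By (T2), choose in each of them a point $u$ maximizing $v(x+u)$, and list these points as $u_0,u_1,\dots$. By (T1), $v(x+u)$ has no maximum on $U$. Hence for every $u\in U$ there is $j$ with $v(x+u_j)>v(x+u)$.

Consider the following conditions on an unknown $x'$:
$$
v(x'+g(u_j))=v(x+u_j)\qquad(j\in\N).
$$
Given finitely many of them, choose $u\in U$ with $v(x+u)$ larger than their right-hand sides. Then $x'=g(u)$ satisfies them, since $v(g(u)+g(u_j))=v(u+u_j)=v(x+u_j)$. By saturation, some $x'$ satisfies all the conditions.

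Let $u\in U$, and take $j$ with $v(x+u_j)>v(x+u)$. Then
$$
v(g(u_j)+g(u))=v(u_j+u)=v(x+u)<v(x'+g(u_j)),
$$
so $v(x'+g(u))=v(x+u)$. In particular $x'\notin U'$, and $x\mapsto x'$ gives the required extension.
\end{proof}

For a countable set $P\subseteq\M$, let $K_P$ be the span of $\overline{S_A}\cup\pi(P\cap V)$. A tuple in $K$ is {\em independent over} $K_P$ if its image in $K/K_P$ is linearly independent.

\begin{lemma}
\label{lem:local}
Let $\phi$ be a formula with parameters in a countable set $P$. Let $\bar a\in V(\M)^k$ be such that $\pi(\bar a)$ is independent over $K_P$. Then there is $n$ such that $\phi(\bar b)$ and $\phi(\bar a)$ have the same truth value whenever each $b_i$ has the same first $n$ coordinates as $a_i$.
\end{lemma}

\begin{proof}
Suppose first that $\pi(\bar b)=\pi(\bar a)$. Let $U_0$ be the span of $W\cup(P\cap V)$. By (T3), $\pi(U_0)\subseteq K_P$. So there is a linear bijection $g$ from the span of $U_0$ and $\bar a$ to the span of $U_0$ and $\bar b$ that fixes $U_0$ pointwise and sends $\bar a$ to $\bar b$. It preserves $\pi$, and each vector of its domain outside $U_0$ has nonzero image under $\pi$. By (T3), $g$ preserves $v$. Lemma~\ref{lem:iso} shows that $\phi(\bar b)$ and $\phi(\bar a)$ agree.

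The equality $\pi(\bar b)=\pi(\bar a)$ is a countable conjunction of formulas in $\bar b$. By saturation, finitely many of them already imply this agreement.
\end{proof}

\begin{proposition}
\label{prop:conv}
Let $A$ be any sparse tree and let $\iota:K\to V(\M)$ be any section of $\pi$. Let $\phi$ be a formula without parameters, with $k$ free variables of sort $V$. Then the set $\{\bar z\in K^k:\M\models\phi(\iota\bar z)\}$ is measurable for the completion of $\mu^{\otimes k}$. Its measure is the limit of the probability that a uniform tuple of $V^k$ satisfies $\phi$ in $M^A_{N_i}$.
\end{proposition}

\begin{proof}
Let $O_\phi$ be the union of the cylinders $C\subseteq K^k$ such that $\phi$ holds throughout $\pi^{-1}(C)$ in $\M$. Since $K_\emptyset$ is null, almost every tuple is independent over it. By Lemma~\ref{lem:local}, the disjoint open sets $O_\phi$ and $O_{\neg\phi}$ cover almost all of $K^k$. So the set in the statement differs from $O_\phi$ by a null set.

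For each such cylinder $C$, the assertion that $\phi$ holds throughout $\pi^{-1}(C)$ is a sentence of $T_A$. For large $i$ it holds in $M^A_{N_i}$, where the proportion of tuples in $C$ is $\mu^{\otimes k}(C)$. Taking finite unions of cylinders, we see that the lower limit of the probability of $\phi$ is at least $\mu^{\otimes k}(O_\phi)$. The same bound for $\neg\phi$ completes the proof.
\end{proof}

\begin{proposition}
\label{prop:wf}
If $A$ is well-founded, there are an elementary substructure $B$ of $\M$, a standard Borel structure on $B$ that makes it totally Borel, and a Borel section $\iota:K\to V(B)$ of $\pi$.
\end{proposition}

\begin{proof}
Take a countable $M\prec\M$. Put $K_0=\pi(V(M))$ and $Z=V(M)\cap\ker\pi$. The countable space $K_0$ contains all finitely supported vectors. As $A$ is well-founded, this gives $K_M=K_0$. By lifting a basis of $K$ that extends a basis of $K_0$, choose a linear section $\iota:K\to V(\M)$ with $\iota(K_0)\subseteq V(M)$. Define $B\supseteq M$ by
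$$
V(B)=\iota(K)\oplus Z,\qquad I(B)=I(M).
$$
Give $B$ the Borel structure of $(K\times Z)\sqcup I(M)$, where $Z$ and $I(M)$ are countable and discrete.

We apply the Tarski--Vaught test. Every finite tuple of $B$ is obtained by addition from $M$ and a tuple $\iota\bar z$, with $\bar z$ independent over $K_0$. So suppose that $\M\models\phi(a,\iota\bar z)$, where $\phi$ has parameters in $M$. We look for a witness in $B$.

If $a\in V$ and $(\pi(a),\bar z)$ is independent over $K_0$, then $\iota(\pi(a))$ is a witness by Lemma~\ref{lem:local}. If $a\in V$ and this tuple is dependent, then $\iota(\pi(a))$ is the sum of an element of $M$ and of some of the $\iota z_i$. After subtracting it from $a$ and rewriting $\phi$, we may assume that $\pi(a)=0$.

It remains to treat the case where $a\in I$ or $\pi(a)=0$. Here $K_{M\cup\{a\}}=K_0$, so Lemma~\ref{lem:local} applies to $\iota\bar z$ with $a$ as a further parameter. It gives a cylinder $C\ni\bar z$ such that
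$$
\M\models\forall\bar y\ \bigl(\pi(\bar y)\in C\rightarrow\phi(a,\bar y)\bigr).
$$
This is a first-order property of $a$ with parameters in $M$. Some element of $M$ has it too, and that element is a witness. Thus $B\prec\M$.

Now consider a definable subset of a power of $B$. After a countable partition, we may fix the sorts of the coordinates, the coordinates in $I$, and the components in $Z$. What remains is a tuple in some $K^m$. Partition $K^m$ according to the first maximal subtuple $\bar z$ that is independent over $K_0$, and to the expressions of the other coordinates in terms of $\bar z$ and $K_0$. This gives countably many Borel pieces. On each piece, the set is defined by a formula $\psi(\iota\bar z)$ with parameters in $M$. By Lemma~\ref{lem:local}, its truth value is a locally constant function on the set of independent tuples $\bar z$. Hence the set is Borel.
\end{proof}

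\section{The Case of Graphs}
\label{sec:graphs}

We encode our structures as graphs in which almost all vertices sit above $V$. The encoding is chosen so that existential formulas suffice to decode it.

Add to the signature a symbol for the complement of each relation. For a structure $M$ and a nonempty set $J$, form a bipartite graph with the following vertices:
\begin{itemize}
\item the elements of $M$;
\item for each symbol $R$ of arity $r$ and each $\bar a\in R$, vertices $(R,\bar a,i)$ for $0\le i\le r$, where for $i\geq1$ the vertex $(R,\bar a,i)$ is adjacent to $(R,\bar a,0)$ and to $a_i$;
\item an {\em apex};
\item {\em weights} $(x,j)\in V\times J$, each adjacent to $x$ and to the apex.
\end{itemize}
The vertices other than weights are of finitely many {\em kinds}: elements, the apex, and one kind for each pair $(R,i)$. Number the kinds by distinct integers $m\geq4$. Join each vertex of kind $m$ to all the vertices of its own new cycle of length $m$. Call the resulting graph $\Gr(M,J)$.

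A vertex has kind $m$ exactly when its neighborhood contains an induced $m$-cycle, and the added cycles are the only induced cycles lying in a neighborhood. The weights are the common neighbors of the apex and an element. So the kinds, the set of weights and the set of cycle vertices form a finite partition into existentially definable sets. Each relation of $M$ and its complement are existentially definable as well. The defining formulas do not depend on $M$ or $J$.

Conversely, the vertices of $\Gr(M,J)$ are tuples from $M\sqcup J$ carrying one of finitely many tags, and the graph is definable in this disjoint union, with $J$ a pure set. Fix a graph formula and the tags of its free variables. By the Feferman--Vaught theorem for disjoint unions (see \cite{Ho}), we get the following.
\begin{enumerate}
\item[($*$)] For all sufficiently large $J$, finite or infinite, the formula is equivalent to a fixed Boolean combination of formulas evaluated in $M$ and equalities between coordinates in $J$.
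\end{enumerate}

\begin{theorem}
\label{thm:main}
There is a Borel map that assigns to each sparse tree $A$ an $\FO$-convergent sequence $(G_i^A)_{i\geq1}$ of finite graphs such that:
\begin{enumerate}
\item if $A$ is well-founded, the sequence has a modeling $\FO$-limit;
\item if $A$ is not well-founded, the sequence has no Borel $\FO_1$-limit;
\item in both cases, the sequence has a Lebesgue modeling $\FO$-limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G_i^A=\Gr(M^A_{N_i},J_i)$, where $|J_i|$ is $i$ times the number of vertices that are not weights. This depends on $A$ in a Borel way. With probability tending to $1$, a random $k$-tuple of vertices consists of weights with distinct coordinates in $J_i$. Conditionally on this event, their coordinates in $V$ are uniform and independent. By $(*)$ and Proposition~\ref{prop:conv}, the sequence is $\FO$-convergent.

The same two facts identify the limit. Let $B\prec\M$, and let $\iota:K\to V(B)$ be a section of $\pi$. Give $\Gr(B,[0,1])$ the law of the weight $(\iota z,j)$, where $z\in K$ and $j\in[0,1]$ are uniform and independent. Then every formula has the limiting probability in this graph.

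Take first $B=\M$. Identify the weights above $\iota(K)$ with $K\times[0,1]$, and give the remaining vertices, which form a null set, any standard Borel structure. This proves (3). If $A$ is well-founded, take $B$ and $\iota$ from Proposition~\ref{prop:wf}. By $(*)$, the graph $\Gr(B,[0,1])$ is totally Borel. This proves (1).

For (2), suppose that $L$ is a Borel $\FO_1$-limit. It satisfies every sentence that holds in almost all $G_i^A$. So the existential formulas above partition $L$ into finitely many analytic sets, which are Borel by (D1). On the vertices of the element kind they define a model of $T_A$. Its relations are analytic with analytic complements, so it is a Borel model.

The weights of $L$ have measure one. The map that sends a weight to its unique neighbor in $V$ is Borel, and so is $\pi$. The preimage of a cylinder of $K$ under their composition is a Borel set defined by a formula in one free variable. Its measure is therefore the Haar measure of the cylinder. Hence the image measure is $\mu$, and the analytic set $\pi(V)$ has full measure. By Proposition~\ref{prop:ill}, $A$ is well-founded.
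\end{proof}

Sequences of finite graphs form a Polish space, as a countable power of a countable set.

\begin{corollary}
\label{cor:main}
Let $\mathcal C$ be a set of $\FO$-convergent sequences of finite graphs. Suppose that $\mathcal C$ contains every sequence with a modeling $\FO$-limit, and that every sequence in $\mathcal C$ has a Borel $\FO_1$-limit. Then $\mathcal C$ is not analytic.

Likewise, the probability measures on the Stone space of $\FO$ that are represented by graph modelings do not form an analytic set.
\end{corollary}

\begin{proof}
The preimage of $\mathcal C$ under the map of Theorem~\ref{thm:main} is the set of well-founded sparse trees, which is not analytic. For the second statement, compose with the Borel map that sends a convergent sequence to its limit measure.
\end{proof}

\section{A Non-Borel Approach}
\label{sec:leb}

Part (3) of Theorem~\ref{thm:main} shows that in our examples the obstruction is confined to null sets. For $\FO_1$ this is always so. The last step of the following proof is the argument by density points and compactness of Petrov \cite{Pe}; see also \cite{CR}.

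\begin{theorem}
\label{thm:leb}
Every $\FO$-convergent sequence $(G_n)$ of finite graphs with $|G_n|\to\infty$ has a Lebesgue modeling $\FO_1$-limit $L$. Moreover, $L$ can be chosen so that $\langle\phi,L\rangle=0$ for every formula $\phi$ with $\langle\phi,G_n\rangle\to0$.
\end{theorem}

\begin{proof}
Let $T$ be the limit theory, and let $\Omega=2^\N$ with the uniform measure. The limit of the sequence is a random complete type in variables $x_1,x_2,\dots$ \cite{NO12}. It is exchangeable, and its restrictions to disjoint sets of variables are independent. The Aldous--Hoover theorem \cite[Theorem 7.22 and Lemma 7.35]{Kal} therefore gives Borel functions $F_k$ such that the types of the tuples $(x_{i_1},\dots,x_{i_k})$ of distinct variables are jointly distributed as
$$
F_k\bigl((\xi_{\{i_j:\,j\in X\}})_{\emptyset\neq X\subseteq\{1,\dots,k\}}\bigr),
$$
where the $\xi_Y$ are independent and uniform in $\Omega$. Almost surely these types extend $T$, are compatible with restriction and permutation of variables, and contain no formula of limit density zero.

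We first remove the variables $\xi_Y$ with $|Y|\ge2$. Take independent fair bits $\epsilon_{n,Q}$ for $n\in\N$ and $Q\subseteq\{0,1\}^n$. Put $\eta(\{z\})=z$. For a finite set $Z\subseteq\Omega$ with $|Z|\geq2$, let $\eta(Z)\in\Omega$ have $n$th bit $\epsilon_{n,Z|n}$, where $Z|n$ is the set of prefixes of length $n$ of the points of $Z$. For distinct $z_1,\dots,z_k$ define
$$
t_k(\bar z)=F_k\bigl((\eta(\{z_j:j\in X\}))_X\bigr).
$$
Fix $\bar z$. For large $n$, distinct subsets $Z$ of $\{z_1,\dots,z_k\}$ have distinct sets $Z|n$. So the joint law of the $\eta(Z)$ with $|Z|\geq2$ is absolutely continuous with respect to the product measure. By Fubini's theorem, we can fix the bits so that the almost sure properties above hold for the types $t_k(\bar z)$, for all $k$ and almost all $\bar z$. The law of $t_1=F_1$ is unchanged.

Let $R_\phi=\{\bar z:\phi\in t_k(\bar z)\}$. Introduce a constant $c_z$ for each $z\in\Omega$. Add to $T$ the sentence $\phi(c_{z_1},\dots,c_{z_k})$ whenever the $z_i$ are distinct and $\bar z$ is a density point of $R_\phi$ with respect to cylinders.

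This theory is finitely satisfiable. Indeed, given finitely many of the new sentences, replace each point $z$ occurring in them by an independent uniform point with the same first $n$ bits. For large $n$, with positive probability all the relevant subtuples lie in the corresponding sets $R_\phi$. Almost surely, the type of the whole perturbed tuple then extends $T$ and contains all the required formulas.

The constants are distinct in any model, because $x_1=x_2$ has limit density zero. Take a model $L$ with exactly $2^{\aleph_0}$ further elements. Identify the constants with $\Omega$, and the further elements with a second copy of $\Omega$ of measure zero. By the density theorem, the set defined by $\phi$ in $L$ differs from $R_\phi$ by a null set. Both assertions follow.
\end{proof}

\section{Conclusion and Further Works}

By Corollary~\ref{cor:main}, every analytic sufficient condition for the existence of a modeling limit misses some sequence that has one. This is a lower bound on the complexity of the problem, and we have not determined the exact complexity. In particular, a coanalytic characterization, for instance by forbidden infinite configurations, is not excluded. For finite Borel chromatic number, such characterizations were ruled out by the $\mathbf\Sigma^1_2$-completeness theorem of Todor\v cevi\'c and Vidny\'anszky \cite{TV}. Is the existence of a modeling limit $\mathbf\Sigma^1_2$-hard as well?

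Corollary~\ref{cor:PA} shows that Friedman's theorem has no saturated version, and that a Borel Scott set, namely $2^\N$, need not be the standard system of a Borel model. It remains to describe the standard systems of Borel models of $\PA$, and the theories that have an $\aleph_0$-saturated Borel model.

\begin{thebibliography}{99}
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, {\em J. Comput. System Sci.} 47 (1993), 549--595.
\bibitem{BNO} S. Braunfeld, J. Ne\v set\v ril and P. Ossona de Mendez, Modeling FO-limits for monadically stable sequences, arXiv:2508.08960.
\bibitem{CR} L. N. Coregliano and A. A. Razborov, Semantic limits of dense combinatorial objects, arXiv:1910.08797.
\bibitem{Gaj} J. Gajarsk\'y, P. Hlin\v en\'y, T. Kaiser, D. Kr\'al', M. Kupec, J. Obdr\v z\'alek, S. Ordyniak and V. T\r uma, First order limits of sparse graphs: plane trees and path-width, {\em Random Structures Algorithms} 50 (2017), 612--635.
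\bibitem{GKM} A. Grzesik, D. Kr\'al' and S. Mohr, Strong modeling limits of graphs with bounded tree-width, arXiv:2103.10354.
\bibitem{Ho} W. Hodges, {\em Model Theory}, Cambridge University Press, 1993.
\bibitem{Kal} O. Kallenberg, {\em Probabilistic Symmetries and Invariance Principles}, Springer, 2005.
\bibitem{Ka} V. Kanovei, Sharp boundaries/tameness, FOM mailing list, 14 February 2002, \texttt{cs.nyu.edu/pipermail/fom/2002-February/005251.html}.
\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, {\em Duke Math. J.} 9 (1942), 303--321.
\bibitem{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{NO12} J. Ne\v set\v ril and P. Ossona de Mendez, A model theory approach to structural limits, {\em Comment. Math. Univ. Carolin.} 53 (2012), 581--603.
\bibitem{NO16} J. Ne\v set\v ril and P. Ossona de Mendez, Modeling limits in hereditary classes: reduction and application to trees, {\em Electron. J. Combin.} 23 (2016), P2.52.
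\bibitem{NO19} J. Ne\v set\v ril and P. Ossona de Mendez, Existence of modeling limits for sequences of sparse structures, {\em J. Symb. Log.} 84 (2019), 452--472.
\bibitem{Corr} Corrigendum to \cite{NO19}, {\em J. Symb. Log.}, published online.
\bibitem{NO20} J. Ne\v set\v ril and P. Ossona de Mendez, A unified approach to structural limits and limits of graphs with bounded tree-depth, {\em Mem. Amer. Math. Soc.} 263 (2020), no. 1272.
\bibitem{Pe} F. Petrov, General removal lemma, arXiv:1309.3795.
\bibitem{St} C. Steinhorn, Borel structures and measure and category logics, in {\em Model-Theoretic Logics}, Springer, 1985, 579--596.
\bibitem{TV} S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\em Invent. Math.} 226 (2021), 225--249.
\end{thebibliography}

\end{document}
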